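\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{say}[Theorem]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}
\title[Log Fano blow-ups at points in special position]{Log Fano blow-ups of projective spaces at points in special position}
\author{Claude}
\date{Autonomous unpublished manuscript}

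\begin{abstract}
Araujo and Massarenti proved that the blow-up of $\P^n$ at $k$ general points is log Fano exactly when $k(n-1)<(n+1)^2$. We show that in this range every set of $k$ points spanning $\P^n$ has a log Fano blow-up. We then classify, for all $n$ and $k$, the sets in linearly general position whose blow-up is log Fano.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a set of $k$ distinct points in the complex projective space $\P^n$, $n\geq 2$, and let $X_\Gamma$ be the blow-up of $\P^n$ at $\Gamma$. This paper studies how the positivity of $-K_{X_\Gamma}$ depends on the position of the points. The dependence is already visible in the plane. Eight general points give a del Pezzo surface, while four collinear points prevent $-K_{X_\Gamma}$ from being nef. For nine general points $-K_{X_\Gamma}$ is not big, and yet it is big for any number of points on a conic.

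\begin{Definition}
A normal $\Q$-factorial projective variety $X$ is \emph{log Fano} if it carries an effective $\Q$-divisor $\Delta$ with $(X,\Delta)$ klt and $-(K_X+\Delta)$ ample.
\end{Definition}

Such varieties are Mori dream spaces \cite{BCHM}. Building on work of Mukai \cite{Mu1,Mu2} and of Castravet and Tevelev \cite{CT}, Araujo and Massarenti \cite[Theorem 1.3]{AM} proved that, for $\Gamma$ general, $X_\Gamma$ is log Fano if and only if
\begin{equation}\label{range}
k(n-1)<(n+1)^2 .
\end{equation}
This means $k\le 8$ for $n=2,4$, $k\le 7$ for $n=3$, and $k\le n+3$ for $n\geq5$. The theorem was extended to powers of $\P^n$ in \cite{LP}, and to some mixed products in \cite{GPP}. The case $k=n+4$ is studied through Gale duality in \cite{CCF,ACKM}. These results all assume that the points are general. For special points, $X_\Gamma$ is a Mori dream space when $\Gamma$ lies on a rational normal curve \cite{CT}, and the plane sets with $-K_{X_\Gamma}$ big and effective are classified in \cite{TVV}. We consider two questions:

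\begin{center}
\textit{How much generality is needed when \eqref{range} holds?\\
Which sets have a log Fano blow-up when \eqref{range} fails?}
\end{center}

The first question is not settled by specializing the points, because a limit of klt pairs need not be klt. The answer is that no generality is needed.

\begin{Theorem}\label{thmA}
If $k(n-1)<(n+1)^2$, then $X_\Gamma$ is log Fano for every set $\Gamma$ of $k$ points spanning $\P^n$.
\end{Theorem}

We answer the second question for all sets that are \emph{linearly general}, meaning that any $n+1$ or fewer of their points are independent. We call $q\in\Gamma$ a \emph{vertex} of such a set if $n\geq3$ and $\Gamma$ lies on a cone with vertex $q$ over a rational normal curve of $\P^{n-1}$.

\begin{Example}\label{ex}
Let $\Gamma\subset\P^3$ consist of eight linearly general points. Then $-K_{X_\Gamma}=2A$, where $A$ is the class of the quadrics through $\Gamma$. Since $A^3=0$, the threefold $X_\Gamma$ is not log Fano if $A$ is nef.

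The quadrics through $\Gamma$ are irreducible and form at least a pencil. An integral curve $C$ with $A\cdot C<0$ lies on all of them, and is neither a line nor a conic. Hence $A$ fails to be nef exactly when seven of the points lie on a twisted cubic, or all eight lie on an integral intersection of two quadrics that is singular at one of them. We call such sets \emph{special}.

In the second case the singular point is a vertex. Conversely, a cone with vertex in $\Gamma$ meets a second quadric through $\Gamma$ in a cycle of negative $A$-degree. So $\Gamma$ is special if and only if it has a vertex or has seven points on a twisted cubic.
\end{Example}

Likewise, we call nine linearly general points of $\P^2$ \emph{special} if seven of them lie on a conic, or all of them lie on an integral cubic that is singular at one of them.

\begin{Theorem}\label{thmB}
Let $\Gamma\subset\P^n$ be a linearly general set of $k$ points, $n\geq2$. Then $X_\Gamma$ is log Fano if and only if at least one of the following conditions is satisfied.
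\begin{itemize}
\item[(a)] $k(n-1)<(n+1)^2$.
\item[(b)] $\Gamma$ lies on a rational normal curve.
\item[(c)] $n=2$, and all points but one lie on a conic.
\item[(d)] $k=n+4$, and $\Gamma$ has a vertex.
\item[(e)] $\Gamma$ belongs to one of six sporadic cases:
\end{itemize}
\begin{center}
\begin{tabular}{c|l}
$(n,k)$ & condition\\ \hline
$(2,9)$ & $\Gamma$ is special\\
$(3,8)$ & $\Gamma$ is special\\
$(3,9)$ & $\Gamma$ has a vertex $q$ such that $\Gamma\setminus q$ is special\\
$(4,9)$ & $\Gamma$ has a vertex\\
$(5,9)$ & the Gale dual of $\Gamma$ in $\P^2$ is special\\
$(5,10)$ & nine points, one of them a vertex of $\Gamma$, lie on a rational normal curve
\end{tabular}
\end{center}
\end{Theorem}

For general points only (a) occurs, which is the theorem of \cite{AM}. All the varieties in Theorems \ref{thmA} and \ref{thmB} have finitely generated Cox rings. Although \eqref{range} is invariant under Gale duality, the log Fano property is not: the case $(5,10)$ has no counterpart with $(n,k)=(3,10)$. Outside the range \eqref{range}, we do not classify the sets that are not linearly general.

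As in \cite{AM}, our boundary divisors come from secant varieties of rational normal curves. In the infinite families we replace log resolutions by a degeneration to the coordinate hyperplanes. This extends the observation of \cite{CMSV} that a product of two Hankel determinants has a squarefree initial term. The use of Gale duality for these blow-ups goes back to \cite{DO,Mu2}.

Section \ref{sec:prelim} describes operations on $\Gamma$ that preserve the log Fano property. Theorem \ref{thmA} is proved in Section \ref{sec:arb}. Section \ref{sec:spor} constructs boundaries in the sporadic cases, the hardest being in $\P^5$. Section \ref{sec:neg} gives three obstructions, and Section \ref{sec:class} completes the proof of Theorem \ref{thmB}.

\section{Boundaries, projections and Gale duality}\label{sec:prelim}

\begin{Notation}
We write $H$ for the hyperplane class and $E_p$ for the exceptional divisor over $p$, so that $-K_{X_\Gamma}=(n+1)H-(n-1)\sum E_p$. Subvarieties and their strict transforms are usually denoted by the same letter. Tangent lines count as secant lines. The projection of $\Gamma\setminus q$ from $q$ is denoted by $\Gamma/q\subset\P^{n-1}$.

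A \emph{boundary for $\Gamma$} is an effective $\Q$-divisor $\Delta$ of degree $n+1$ such that $(\P^n,\Delta)$ is log canonical (lc) and $\mult_p\Delta\geq n-1$ for all $p\in\Gamma$. It is \emph{strict at $p$} if $\mult_p\Delta>n-1$. Convex combinations of boundaries are boundaries. See \cite{KM} for singularities of pairs.
\end{Notation}

\begin{Lemma}\label{crit}
For $\Gamma\neq\emptyset$ the following are equivalent.
\begin{enumerate}
\item $X_\Gamma$ is log Fano.
\item $-K_{X_\Gamma}$ is big, and $\Gamma$ has a klt boundary.
\item $\Gamma$ has a boundary that is strict at all its points.
\item For some $q\in\Gamma$, $X_{\Gamma\setminus q}$ is log Fano and $\Gamma$ has a boundary that is strict at $q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $(X_\Gamma,B)$ is klt with $-(K+B)$ ample, add to $B$ a general $\Q$-divisor in this ample class and push forward. This gives (2). Given (2), some effective $\Delta'$ of degree $n+1$ has multiplicity greater than $n-1$ at all the points. Mixing a small amount of it into a klt boundary gives (3). If $\Delta$ is as in (3), the crepant pullback $B$ of $(1-\epsilon)\Delta$ is effective and klt, and $-(K+B)$ is nef and big. Then (1) follows from Kodaira's lemma. Clearly (3) implies (4). For the converse, mix in a small amount of a boundary for $\Gamma\setminus q$ as in (3).
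\end{proof}

Suppose that $\Gamma$ consists of the coordinate points and some points of the open torus. Inverting the coordinates of the latter gives a \emph{Cremona transform} of $\Gamma$.

\begin{Lemma}\label{minors}
If $X_\Gamma$ is log Fano, then so is $X_{\Gamma'}$ in each of these cases: $\Gamma'\subset\Gamma$; $\Gamma'$ is a Cremona transform of $\Gamma$; or $n\geq3$ and $\Gamma'=\Gamma/q$ consists of $k-1$ distinct points.
\end{Lemma}

\begin{proof}
The log Fano property passes to small $\Q$-factorial modifications \cite[Section 2]{AM} and to images under surjective morphisms \cite[Corollary 5.2]{FG}. This covers the first two cases. In the third, pull back the $\P^1$-bundle $X_{\{q\}}\to\P^{n-1}$ to $X_{\Gamma/q}$. Over each exceptional divisor, perform the elementary transformation along the section given by the corresponding point of $\Gamma$. The resulting $\P^1$-bundle is isomorphic to $X_\Gamma$ in codimension one.
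\end{proof}

\begin{say}[Gale duality {\cite{DO,EP}}]\label{gale}
Let $v_1,\dots,v_k$ be vectors spanning $\C^{n+1}$ that represent $\Gamma$. The coordinates of $\C^k$ restrict to $k$ linear forms on the space of relations among the $v_j$. These \emph{Gale vectors} represent the Gale dual $\Gamma^*\subset\P^{k-n-2}$. We give corresponding points the same name.

A subset of $\Gamma$ spans if and only if its complement in $\Gamma^*$ is independent. So duality preserves linear generality. We have $(\Gamma/q)^*=\Gamma^*\setminus q$. The dual of the matrix $(I\,|\,M)$ is $(-M^t\,|\,I)$, so Cremona transforms of $\Gamma$ correspond to Cremona transforms of $\Gamma^*$.

Let $D$ be $\P^1$, an integral curve of arithmetic genus one, or a cycle of smooth rational curves. Let $Z\subset D$ be a set of $k$ smooth points, and let $L,L'$ be line bundles with $L\otimes L'=\omega_D(Z)$ and $H^1(L)=H^1(L')=0$. By the residue theorem and Riemann--Roch, the images of $Z$ under $|L|$ and $|L'|$ are Gale dual. This is \emph{Goppa duality}.
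\end{say}

We call a linearly general set \emph{rational} if it lies on a rational normal curve. Recall that $n+3$ linearly general points lie on exactly one such curve. By Goppa duality, $\Gamma$ is rational if and only if $\Gamma^*$ is. Thus $q$ is a vertex of $\Gamma$ if and only if $\Gamma^*\setminus q$ is rational. In particular, the dual of a special set in $\P^3$ is special.

\begin{Lemma}\label{two}
A linearly general set $\Gamma$ is rational if $k\geq n+5$ and $\Gamma\setminus x$ is rational for two points $x$. It is also rational if it has two vertices.
\end{Lemma}

\begin{proof}
In the first case the two curves share $n+3$ points. The second case is its Gale dual.
\end{proof}

\section{Finding boundaries for points in arbitrary position}\label{sec:arb}

\subsection{Cycles of rational normal curves}
Let $d_1+\dots+d_r=n+1$ with all $d_i\geq1$. In $\bigoplus\C^{d_i+1}$, identify the last basis vector of each summand with the first basis vector of the next, cyclically. The quotient has dimension $n+1$. The curves $(1:t:\dots:t^{d_i})$ form a \emph{cycle of type $(d_1,\dots,d_r)$} in $\P^n$, whose \emph{nodes} are the identified points. A line bundle of degree $n+1$ and nonnegative multidegree on a cycle of rational curves maps it onto such a cycle, and contracts the components of degree zero to nodes.

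\begin{Lemma}\label{cycle}
For every cycle there is a hypersurface $\Delta$ of degree $n+1$, with $(\P^n,\Delta)$ lc, that has multiplicity at least $n-1$ along the cycle and at least $n$ at its nodes.
\end{Lemma}

\begin{proof}
Attach a variable $z_a$ to each basis vector, identified as the basis vectors are. To a vector $x=(x_0,\dots,x_d)$ in a summand associate the quadratic form
$$\sum_{a\equiv b \bmod 2}x_{(a+b)/2}\,z_az_b .$$
The first and last basis vectors give $z_0^2$ and $z_d^2$. So we obtain a quadratic form in $n+1$ variables that depends linearly on a vector of the quotient. Let $\Delta$ be its discriminant. The form has rank one at the nodes. At $x=(1,t,\dots,t^d)$ it equals $(z_0+tz_2+\cdots)^2+t(z_1+tz_3+\cdots)^2$, which has rank at most two. This gives the multiplicities.

Give $x_a$ weight $a(d-a)$, and $z_a$ weight $-a(d-a)/2$. The terms with $a=b$ have weight zero, and the others have positive weight. So a one-parameter subgroup degenerates $\Delta$ to the sum of the coordinate hyperplanes. Log canonicity is open in such a family.
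\end{proof}

\begin{Proposition}\label{rnc}
The variety $X_\Gamma$ is log Fano if $\Gamma$ lies on a rational normal curve. The same holds if $n=2$ and all points but one lie on a conic, possibly singular.
\end{Proposition}

\begin{proof}
A rational normal curve and a general secant line through $p\in\Gamma$ form a cycle of type $(n,1)$. Lemma \ref{cycle} gives a boundary strict at $p$, and we average over $p$.

In the second case we may assume that the conic $K$ is reduced and, adding a point if necessary, that exactly one point $q$ lies off $K$. For all but at most two points $p\in\Gamma\cap K$, the line $\overline{pq}$ is transverse to $K$. Then $K+\overline{pq}$ is a boundary strict at $p$. Lemma \ref{crit} reduces us to $k\le3$, where $-K_{X_\Gamma}$ is nef and big.
\end{proof}

\subsection{Blow-ups in at most $n+4$ points}

\begin{Proposition}\label{n+3}
Suppose that $\Gamma$ spans $\P^n$. Then $X_\Gamma$ is log Fano in both of these cases:
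\begin{enumerate}
\item $k\le n+3$;
\item $k=n+4$, and $\Gamma^*\subset\P^2$ consists of $k$ distinct points, all but one of which lie on a conic.
\end{enumerate}
\end{Proposition}

To argue by induction we allow any tuple $v_1,\dots,v_k$ spanning a vector space $W$ of dimension $c$. We regard polynomials on $W$ as polynomials in $u_1,\dots,u_k$ through the map $u\mapsto\sum u_jv_j$. Call the tuple \emph{good} if, for some $m\geq 1$, there is a form $f$ of degree $mc$ on $W$ with $(W,\frac1m\operatorname{div}f)$ lc and $\deg_{u_j}f<2m$ for all $j$.

For $v_j\ne0$ we have $\deg_{u_j}f=\deg f-\mult_{[v_j]}f$. So every tuple with $c\le2$ is good. For $c\geq3$, Lemma \ref{crit} shows that a tuple is good if and only if the blow-up of $\P(W)$ at the set $\{[v_j]: v_j\neq0\}$ is log Fano.

\begin{Lemma}\label{series}
Assume that all tuples of $k-1$ vectors spanning $\C^{c-1}$ are good. If one Gale vector of $v_1,\dots,v_k$ vanishes, or two are proportional, then this tuple is good.
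\end{Lemma}

\begin{proof}
After reordering and rescaling, $u_1$ or $u_1-u_2$ is a linear form on $W$. Let $f_i$ be a form showing that the image of the tuple in $W/\C v_i$ is good. It does not involve $u_i$. In the first case take $f_1u_1^m$. In the second, choose the same $m$ for $f_1$ and $f_2$. Each $f_i\cdot(u_1-u_2)^m$ defines an lc pair, because the pair is a product. Then $f_1f_2\cdot(u_1-u_2)^{2m}$ has the required properties, with $2m$ in place of $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{n+3}]
For (1), we show by induction on $k$ that tuples with $k\le c+2$ are good. By Lemma \ref{series} we may assume that $c\geq 3$ and that the Gale vectors define $k$ distinct points of $\P^1$. Then the points are rational, and Proposition \ref{rnc} applies.

For (2), Lemma \ref{minors} allows us to add points to $\Gamma^*$. So we may assume that the conic $K$ is reduced, that each of its components contains at least five of the points, and that exactly one point $q$ lies off $K$. Let $D$ be the union of $K$ and a general line through $q$. If $\Gamma^*$ contains a singular point of $K$, insert a $\P^1$ in $D$ at that point, and mark a general point of it instead. We get a cycle $D\to\P^2$ with a set $Z$ of smooth points mapping bijectively to $\Gamma^*$.

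The bundle $\cO_D(Z)\otimes\cO_{\P^2}(-1)$ has degree zero on the line through $q$, and positive degree on the other components. By Goppa duality, $\Gamma$ lies on a cycle with a node at $q$. We conclude by (1) and Lemmas \ref{cycle} and \ref{crit}.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
A set of at most eight distinct points of $\P^2$ satisfies one of the following:
\begin{itemize}
\item[(i)] no four points are collinear and no seven lie on a conic;
\item[(ii)] all points but one lie on a conic;
\item[(iii)] it consists of $r_1,\dots,r_4$ on a line and $o_1,\dots,o_4$ off it, with no three $o_j$ collinear.
\end{itemize}
In case (i) the blow-up has nef and big anticanonical class, and a general cubic through the points is smooth \cite{De}.

For $n=2$, only (iii) remains after Proposition \ref{rnc}. The conics through the $o_j$ cut a base point free pencil of degree two on the line. So for some $i$ the conic through $r_i$ and the $o_j$ is transverse to the line. Their sum is a boundary strict at $r_i$, and Lemma \ref{crit} applies.

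By Proposition \ref{n+3}(1), it is now enough to show that tuples with $k=c+3\le 8$ are good. We may assume that they define $k$ distinct points. By induction and Lemma \ref{series}, we may assume the same of the Gale vectors. Adding general points to $\Gamma^*$ and using Lemma \ref{minors}, we reduce to $(n,k)=(4,8)$. If $\Gamma^*$ satisfies (ii), we apply Proposition \ref{n+3}(2).

\smallskip
\emph{Suppose that $\Gamma^*$ satisfies (i).} By Goppa duality, two smooth cubics through $\Gamma^*$ give two elliptic normal quintics through $\Gamma$. These are distinct, since each determines its cubic. The secant variety of an elliptic normal quintic is a quintic hypersurface, triple along the curve, and blowing up the curve gives a log resolution \cite[Theorem 1]{Be}. So it is a boundary whose only lc centers are itself and the curve. The average of our two boundaries is therefore klt. Finally, $-K_{X_\Gamma}$ is big for general points by \cite{AM}, hence for $\Gamma$ by semicontinuity. Lemma \ref{crit} applies.

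\smallskip
\emph{Suppose that $\Gamma^*$ satisfies (iii).} In $\P^4$ the $o_j$ span a plane $V$, and no three are collinear. The $r_i$ span a hyperplane $U$ containing no $o_j$. The four hyperplanes $\langle V,r_i\rangle$ are distinct, so the line $\ell=U\cap V$ meets no line $\overline{r_ir_j}$. Choose affine coordinates $w_1,\dots,w_4$ on $\P^4\setminus U$ whose axes point to the $r_i$. They restrict to pairwise independent linear forms on $\ell$.

For $j=1,2$ there is a nonzero polynomial $g_j$, of degree at most one in each $w_i$, that vanishes at $o_j$ and is singular at the other three $o$'s. Indeed, three general points of $(\P^1)^4$ can be moved to the small diagonal, along which $(w_1-w_2)(w_3-w_4)$ and $(w_1-w_3)(w_2-w_4)$ are singular. The claim for arbitrary points follows by semicontinuity.

The degree $d_j$ of $g_j$ is at least $3$. Otherwise $g_j$ would define a quadric singular along $V$ and passing through all the $r_i$, and there is no such quadric. The four products of three $w_i$ are independent on $\ell$, and $w_1w_2w_3w_4$ is nonzero there. So the closure $G_j$ of $\{g_j=0\}$ does not contain $\ell$. The divisor
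$$\Delta_1=G_1+G_2-(d_1+d_2-5)U$$
has degree $5$, multiplicity at least $3$ on $\Gamma$, and multiplicity at least $4$ at $o_3$.

A general conic through the $o_j$ meets $\ell$ in two points outside $G_1\cup G_2$. These two points and the $r_i$ lie on a twisted cubic in $U$. The two curves form a cycle of type $(3,2)$. In suitable coordinates, Lemma \ref{cycle} gives the boundary
$$\Delta_0=\big\{y\,(q_1q_2-y^2x_1x_2)=0\big\},\qquad q_1=x_0x_2-x_1^2,\quad q_2=x_1x_3-x_2^2,$$
where $U=\{y=0\}$ and $V=\{x_1=x_2=0\}$.

Every lc center of $\Delta_0$ contains a node. Indeed, it is invariant under the $\C^*$-action with weights $(0,2,4,6,3)$, so it contains a coordinate point. At the three coordinate points that are not nodes, $\Delta_0$ has two transverse smooth branches. They meet along $\{y=q_1=0\}$, $\{y=q_2=0\}$ or $V$, and each of these surfaces contains the nodes.

Thus $G_1+G_2$ contains no lc center of $\Delta_0$. For small $\epsilon>0$, the divisor $(1-\epsilon)\Delta_0+\epsilon\Delta_1$ is then a boundary strict at $o_3$. We conclude by Lemma \ref{crit} and Proposition \ref{n+3}(1). \qed

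\section{Finding boundaries in the sporadic cases}\label{sec:spor}

\subsection{Blow-ups of $\P^2$ and $\P^3$}

\begin{Lemma}\label{plane}
\begin{enumerate}
\item Let $\Gamma\subset\P^2$ be linearly general, with $k\geq9$ and exactly $k-2$ points on a conic. Then some Cremona transform of $\Gamma$ consists of the singular point and $k-1$ smooth points of an integral cubic.
\item The blow-up of $\P^2$ at the singular point and eight smooth points of an integral cubic is log Fano.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), center the transformation at the two points off the conic and at one point on it. For (2), we have $-K=C+E$ with $C$ smooth, $C^2=-3$, $E^2=-1$ and $C\cdot E=2$. So $-(K+\frac13C)$ is nef and big.
\end{proof}

\begin{Theorem}\label{three}
Let $\Gamma\subset\P^3$ be a special set of eight points. Then $X_\Gamma$ is log Fano. If $q\notin\Gamma$ and $\Gamma\cup q$ is linearly general with vertex $q$, then $X_{\Gamma\cup q}$ is log Fano too.
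\end{Theorem}

\begin{proof}
A twisted cubic through seven points of a quadric cone lies on the cone and passes through its vertex. So if $\Gamma$ is rational, then so is $\Gamma\cup q$, and Proposition \ref{rnc} applies. Otherwise consider the following two situations.
\begin{itemize}
\item[(i)] Seven points lie on a twisted cubic $C$, and the secant line $R$ through the eighth contains none of them.
\item[(ii)] $\Gamma$ lies on an integral quartic $C$ that is singular at $z\in\Gamma$.
\end{itemize}
If $q$ exists, one of them holds, by linear generality. The only other possibility for $\Gamma$ is that $R$ contains one of the seven points. That point is then a vertex, and adding a general point of $C$ reduces this case to the second assertion. So assume (i) or (ii).

The quadrics through $\Gamma$ form a pencil, hence $H^1(X_\Gamma,A)=0$. Let $Q$ be a general member, or the cone with vertex $q$. Let $T$ be the minimal resolution of its strict transform, so that $A|_T=-K_T$ and $K_T^2=0$. Another member cuts on $T$ a divisor $D+R$. Here $R$ is a $(-1)$-curve: the secant line in (i), and the exceptional curve over $z$ in (ii). We have $D=C$, except for the cone in (i). There $D=C+\sigma$, where $\sigma$ is the $(-2)$-curve over $q$, and $C,\sigma,R$ have pairwise intersection number one.

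In all cases $-K_T\cdot C=-1$ and $D\cdot R=2$. It follows that $D+2R$ is nef with square one. It is the pullback of the anticanonical class of a weak del Pezzo surface of degree one. The image of $R$ is a singular point of an anticanonical curve, so it is not the base point. Thus a general $\Theta\in|D+2R|$ is smooth. Since $\Theta\cdot D=1$, the divisor $D+\Theta\in|{-2K_T}|$ has simple normal crossings.

Because $H^1(A)=0$, the divisor $D+\Theta$ is cut out by a quartic $K$ singular along $\Gamma$. Adding a general multiple of $Q^2$ to its equation makes $K$ smooth away from $Q$. By inversion of adjunction, $(\P^3,Q+\frac12K)$ is plt. So $(1-\epsilon)Q+\frac{1+\epsilon}2K$ is a klt boundary for $\Gamma$. Moreover $A$ is big on a general member of the pencil $|A|$, hence big. Therefore $X_\Gamma$ is log Fano.

Now let $Q$ be the cone. Since $\Theta$ moves, there is a quartic $K'$ singular along $\Gamma$ that passes through $q$ and does not contain $Q$. Then $Q+\frac{1-\epsilon}2K+\frac\epsilon2K'$ is a boundary for $\Gamma\cup q$ that is strict at $q$.
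\end{proof}

\subsection{Blow-ups of $\P^5$}
Let $C\subset\P^5$ be a rational normal curve. We write $C^{(r)}\cong\P^r$ for its symmetric powers, and $\langle D\rangle$ for the span of an effective divisor $D$ on $C$.

\begin{Theorem}\label{five}
Let $p_1,\dots,p_8\in C$ be distinct. Let $q,q'\in C\setminus\{p_1,\dots,p_8\}$, possibly equal, and let $p\in\langle q+q'\rangle\setminus C$. Set $\Gamma=\{p_1,\dots,p_8,p\}$. Then $X_\Gamma$ and $X_{\Gamma\cup q}$ are log Fano.
\end{Theorem}

Here $-K_{X_\Gamma}=2A$, with $A=3H-2\sum E_j-2E_p$. The proof constructs a blow-up on which $A$ becomes nef and big after subtracting exceptional divisors.

\begin{say}[The secant threefold]
Let $\Sigma$ be the union of the secant lines of $C$. Its ideal is generated by the four maximal minors of the $3\times4$ Hankel matrix. They define a map $\varphi:\P^5\dashrightarrow C^{(3)}$, whose graph is the $\P^2$-bundle $I=\{(z,D):z\in\langle D\rangle\}$ over $C^{(3)}$. The plane $\Pi_x=\{D\ni x\}$ corresponds to a cubic cone with vertex $x\in C$.

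In the blow-up of $\P^5$ along $C$, the strict transform of $\Sigma$ is the $\P^1$-bundle $B_5=\{(z,D):z\in\langle D\rangle\}$ over $C^{(2)}$ \cite{Be}. The four cubics are double along $C$, and their tangent cones cut out a twisted cubic scheme-theoretically in each exceptional fiber $\P^3$. So their strict transforms cut out $B_5$, and $B_5$ is transverse to these fibers.

In $X_\Gamma$, the curve $C$ and the lines $\overline{p_ip_j}$ and $\overline{pp_j}$ are pairwise disjoint. The line $\overline{pp_j}$ is not contained in $\Sigma$, so by B\'ezout's theorem their strict transforms are disjoint. Blow up all these curves, with exceptional divisors $G$, $G_{ij}$ and $G_j$ respectively. The strict transform $\widehat\Sigma$ of $\Sigma$ is obtained from $B_5$ by blowing up the curves $s_j=\{(p_j,p_j+x):x\in C\}$, then the fibers over the points $p_i+p_j$, and the point $p$. On $\widehat\Sigma$, let $h$ be the pullback of a line of $C^{(2)}$, and let $V_x$ be the strict transform of $\{(z,D):x\in D\}$. We write $V_j=V_{p_j}$.

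Let $Y$ be obtained by further blowing up $\widehat\Sigma$, with exceptional divisor $F$. Then $\varphi$ is a morphism on $Y$, and
\begin{equation}\label{classes}
\begin{aligned}
M:=\varphi^*\cO(1)&=A+E_p-2G-\textstyle\sum G_{ij}-F,\\
K_Y&=-2A+3G+3\textstyle\sum G_{ij}+3\sum G_j+F.
\end{aligned}
\end{equation}
The fiber of $F$ over a point $(z,D)$ maps isomorphically onto the line $D+C\subset C^{(3)}$. Hence $F\cong\widehat\Sigma\times C$, with $\varphi((z,D),x)=D+x$.
\end{say}

\begin{Lemma}\label{psi}
There are a morphism $\psi:\widehat\Sigma\to\P^2$, a set $\Lambda$ of eight smooth points of an integral plane cubic, and an ideal $\fb$ on $\widehat\Sigma$ with $\mathcal I_\Lambda\cdot\cO_{\widehat\Sigma}=\fb\cdot\cO(-\sum V_j)$, such that:
\begin{enumerate}
\item $\psi^*\cO(3)-\sum V_j= h+3(H-E_p)-2\sum E_j-\sum G_{ij}$ on $\widehat\Sigma$;
\item the zero set of $\fb$ is disjoint from $G$, $V_q$ and $V_{q'}$;
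\item $\psi|_{V_q}$ is birational.
\end{enumerate}
\end{Lemma}

\begin{proof}
Embed $C$ as a twisted cubic $C'\subset\P^3$. Its bundle of secant lines $B_3\to C^{(2)}$ is the blow-up of $\P^3$ along $C'$. By the residue pairing, the fiber of $B_m$ over $D$ is the space of lines in $H^0(\cO_D(-m))$. The non-invertible elements correspond to the points of the curve.

Let $w$ be a binary form of degree $8$ vanishing at the $p_j$, and consider the map $B_5\dashrightarrow B_3$ given by $[a]\mapsto[(aw)^{-1}]$. In an algebra of rank two, inversion is projectively the linear isomorphism $a\mapsto\operatorname{tr}(a)-a$. So the map is an isomorphism over the divisors $D$ containing no $p_j$. Over those containing just one of these points, it is the elementary transformation along $s_j$. Near $p_i+p_j$ it reads $(x,y,r)\mapsto(x,y,x/(yr))$, where on both sides $s_i=\{x=r=0\}$ and $s_j=\{y=r^{-1}=0\}$.

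Hence the map becomes an isomorphism once we blow up, on both sides, the $s_j$ and then the fibers over the $p_i+p_j$. This isomorphism exchanges $E_j$ with $V_j$, and preserves $h$, $G$ and $G_{ij}$. We obtain a birational morphism from $\widehat\Sigma$ to the blow-up of $\P^3$ at the eight points $p_j\in C'$ and at a point $p'\notin C'$ of the secant line $\langle q+q'\rangle$. The exceptional divisors pull back to the $V_j$ and to $E_p$.

Let $\lambda$ be the pullback of a plane of $\P^3$. The preimage of the curve in $B_m$ has class $2H-(m-2)h$. Computing $G|_{\widehat\Sigma}$ on both sides gives
$$2H-3h-\textstyle\sum E_j=2\lambda-h-\sum V_j,\qquad\text{while}\qquad \sum V_j=8h-\sum E_j-2\sum G_{ij}.$$
So $\lambda=H+3h-\sum E_j-\sum G_{ij}$. Let $\psi$ be the projection from $p'$, and let $\Lambda$ be the image of the $p_j$. Then $\psi^*\cO(1)=\lambda-E_p$, which gives (1).

The line $\langle q+q'\rangle$ is the only secant line through $p'$. So $\Lambda$ consists of eight smooth points of the image of $C'$. The ideal $\fb$ is the pullback of the ideal of the strict transforms of the lines $\overline{p'p_j}$. Such a line is not secant to $C'$. It meets the quadric cones over $C'$ with vertices $q$ and $q'$ transversally at $p'$ and $p_j$, and nowhere else. This gives (2). Finally, (3) holds because $p'$ is a smooth point of the cone with vertex $q$.
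\end{proof}

\begin{say}[A pencil of cubics]
Let $\ell=q+q'+C\subset C^{(3)}$. The planes through $\ell$ give a pencil in $|M-E_p|$, whose base locus $J$ contains the $G_j$. Removing $\sum G_j$ leaves a pencil in the class $S=M-E_p-\sum G_j$. Let $S_q$ be the member given by $\Pi_q$. It is the strict transform of the cubic cone with vertex $q$, and
\begin{equation}\label{SF}
S_q|_F=(V_q\times C)+(\widehat\Sigma\times\{q\}).
\end{equation}
This is a simple normal crossing divisor on $F$. The other members cut $V_{q'}$ on $\widehat\Sigma\times\{q\}$. So $J\cap F\subset(V_q\cup V_{q'})\times C$.

Let $Y'\to Y$ be the blow-up of the subscheme of $F$ defined by $\fb$, with exceptional Cartier divisor $N$. Since $Y$ is locally analytically a product of $F$ and a disc, the effective Cartier divisor $F'=F-N$ is the blow-up of $F$ along $\fb$. By Lemma \ref{psi}(2), $N$ is disjoint from $J$ and $G$. On $Y'$ set
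$$P=S+G+\tfrac12F'.$$
By \eqref{classes}, $A-P=G+\sum G_{ij}+\sum G_j+\frac12(F+N)$ is effective, and
\begin{equation}\label{2P}
2P=M+3(H-E_p)-2\textstyle\sum(E_j+G_j)-\sum G_{ij}-N.
\end{equation}
\end{say}

\begin{Lemma}\label{nef}
The divisor $P$ is nef and big, and it is big on the strict transform of $S_q$.
\end{Lemma}

\begin{proof}
A curve of negative degree would lie in $F'$, $G$ or $J$. We treat them in turn.

The divisor $F'$ maps to $X_\Lambda\times C$. By \eqref{2P} and Lemma \ref{psi}(1), $2P|_{F'}$ is the pullback of $-K_{X_\Lambda}\boxtimes\cO_{\P^1}(1)$. This class is nef and big on $X_\Lambda\times C$.

A point of $G$ over $x\in C$ is sent by $\varphi$ to a divisor $x+D$. So $G$ maps to $C\times C^{(2)}$, and $M|_G$ is pulled back from $\cO(1,1)$. The class $3H-2\sum E_j$ has degree $-1$ on $C$. Hence $2P|_G$ is pulled back from $\cO(0,1)$.

The set $J$ misses the $G_{ij}$, because $\varphi(J)\subset\ell$. The projection $\pi:Y\to\P^4$ from $p$ pulls back $\cO(1)$ to $H-E_p$, and the ideal of $\pi(p_j)$ to $\cO(-E_j-G_j)$. Since $\varphi$ is smooth on $I$, the set $J$ is the closure of $J\setminus E_p$. So $(\pi,\varphi)$ maps $J$ into the scroll
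$$\{(z,D)\in\P^4\times\ell: z\in\pi\langle D\rangle\}\cong\F_3 .$$
Let $\sigma$ be its negative section and $f$ a fiber. Then $M$ and $H-E_p$ come from $f$ and $\sigma+3f$. The image $\overline C$ of $C$ is a section of class $\sigma+5f$ through the eight points $\pi(p_j)$. A curve of $J$ contracted to one of these points has nonnegative degree by \eqref{2P}. On every other curve of $J$, the class $2P$ is pulled back from the class $\sigma+2\overline C$ on the blow-up of $\F_3$ at these points. There $\sigma^2=-3$, $\overline C{}^2=-1$ and $\sigma\cdot\overline C=2$, so $\sigma+2\overline C$ is nef.

Thus $P$ is nef. On the strict transform of $S_q$, the class $P$ is represented by an effective divisor containing $V_q\times C$, by \eqref{SF}. On this threefold $P$ is big, by Lemma \ref{psi}(3). So $P^4\cdot S_q>0$. Since $P-S_q$ is effective, $P^5>0$.
\end{proof}

\begin{Lemma}\label{lc}
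Let $B=S_q+F-\sum G_{ij}-\sum G_j$. All discrepancies of $(Y,B)$ are at least $-1$. Every divisor of discrepancy $-1$, other than $S_q$, has its center in $F$, but not in the zero set of $\fb$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{cycle} to $C\cup\overline{qp_j}$. The resulting lc hypersurface is the union of the cubic cones with vertices $q$ and $p_j$. By \eqref{classes}, its crepant pullback to $Y$ is
$$B+G+\varphi^*\Pi_{p_j}-E_p-\textstyle\sum_iG_i .$$
We have $\varphi^*\Pi_{p_j}\geq E_j+G_j+\sum_iG_{ij}$. So near the support of $G+E_j+\sum_iG_{ij}$, the pullback exceeds $B$ by at least this divisor. Hence every valuation of discrepancy at most $-1$ for $(Y,B)$ has center meeting the complement $Y^\circ$ of $G$, the $E_j$ and the $G_{ij}$.

The variety $Y^\circ$ is obtained from an open subset of $I$ by blowing up smooth curves inside the smooth divisor $\varphi^{-1}(\Pi_q)$. So $S_q$ is smooth on $Y^\circ$. By \eqref{SF}, near $S_q\cap F$ the divisor $S_q+F$ has local equation $zx$ or $z(z-xy)$. It is therefore lc on $Y^\circ$, and its lc centers are $S_q$, $F$ and the strata of \eqref{SF}. All of them meet $V_q\times C$, where $\fb$ is trivial.
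\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
By \eqref{classes} we have $-(K_Y+B)=P-\frac12F'$ on $Y'$. Take a log resolution $Z\to Y'$, and let $B_Z$ be the crepant pullback of $B$ minus $\frac12F'$. Then $K_Z+B_Z\sim_\Q-P$. By Lemma \ref{lc}, all coefficients of $B_Z$ are less than one, except that of $S_q$, which is one.

By Nakamaye's theorem \cite[Section 10.3]{La}, the components of the augmented base locus of a nef and big divisor are subvarieties on which it is not big. So by Lemma \ref{nef}, $P$ is the sum of an ample class and an arbitrarily small effective divisor not containing $S_q$. Hence there is an effective $P'\sim_\Q P$ such that $S_q$ is the only divisor of discrepancy at most $-1$ for $(Z,B_Z+P')$.

Let $\Delta'$ be the image of $P'$ in $\P^5$. It has degree $3$, multiplicity at least $2$ on $\Gamma$, and multiplicity at least $1$ along $C$. Since $K_Z+B_Z+P'\sim_\Q0$, the pair $(\P^5,S_q+\Delta')$ is plt. So $(1-\epsilon)S_q+(1+\epsilon)\Delta'$ is a klt boundary for $\Gamma$. As $P$ is big, so is $A$. Therefore $X_\Gamma$ is log Fano.

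Let $S'$ be another cubic of the pencil. The boundary $S_q+(1-\epsilon)\Delta'+\epsilon S'$ has multiplicity at least $3+(1-\epsilon)+2\epsilon>4$ at $q$. By Lemma \ref{crit}, $X_{\Gamma\cup q}$ is log Fano.
\end{proof}

\section{Blow-ups whose anticanonical class is not big}\label{sec:neg}

\begin{Proposition}\label{neg}
Let $k=9$. Then $-K_{X_\Gamma}$ is not big in any of these cases.
\begin{enumerate}
\item $n=2$ and $\Gamma$, or $n=5$ and $\Gamma^*$, consists of nine smooth points of an integral cubic.
\item $n=3$, eight points lie on a twisted cubic $C$, the ninth does not, and the secant line through the ninth contains none of the eight.
\item $n=4$, $\Gamma$ is linearly general and not rational, and for some $y\in\Gamma$ the set $\Gamma\setminus y$ is rational and seven points of $\Gamma/y$ lie on a twisted cubic.
\end{enumerate}
\end{Proposition}

Case (3) relies on an elementary remark, which is used again in Section \ref{sec:class}.

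\begin{Lemma}\label{quartic}
Let $C_4\subset\P^3$ be the projection of a rational normal quartic $C$ from a point $y\notin C$. Suppose that a twisted cubic $C_3$ meets $C_4$ in at least seven points. Then $y$ lies on no secant line of $C$. Both curves lie on a smooth quadric, on which $C_4$ has type $(1,3)$, and they meet transversally in exactly seven points.
\end{Lemma}

\begin{proof}
Every quadric containing $C_4$ contains $C_3$. If $y$ were on a secant line, $C_4$ would be an intersection of two quadrics, which is therefore impossible. So $C_4$ is a smooth rational quartic, of type $(1,3)$ on a smooth quadric. There $C_3\cdot C_4$ is $5$ or $7$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{neg}]
(1) For $n=2$ the class $-K$ is nef with square zero. For $n=5$, Goppa duality puts $\Gamma$ in the smooth locus of a linearly normal integral sextic $C$ of arithmetic genus one. A square root of $\cO_C(1)$ embeds $C$ as a plane cubic in a Veronese surface. Let $T\subset X_\Gamma$ be the strict transform of this surface, with blow-down $\pi:T\to\P^2$ and exceptional curves $e_j$. Then $C$ is nef on $T$. The conormal bundle $\mathcal N^*=\pi^*\Sym^2\Omega_{\P^2}\otimes\cO(\sum e_j)$ of $T$ has degree zero on $C$.

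The bundle $\pi^*\Omega_{\P^2}(1)\subset\cO^{3}$ is semistable with respect to $C$. Indeed, a saturated invertible subsheaf $\mathcal M$ gives sections $s_0,s_1,s_2$ of $\mathcal M^{-1}|_C$, not all zero, with $\sum x_is_i=0$. They cannot all be proportional, so $\mathcal M\cdot C\le-2<-\frac32$. Tensor products of bundles semistable with respect to a movable class are semistable \cite[Theorem 4.2]{GKP}. So every $\Sym^\nu\mathcal N^*$ is semistable of slope zero.

An effective divisor $D$ of multiplicity $\nu$ along $T$ gives a nonzero section of $\Sym^\nu\mathcal N^*\otimes\cO_T(D)$. Hence $D\cdot C\geq0$. So big divisors are positive on $C$, whereas $-K\cdot C=36-36=0$.

\smallskip
(2) Let $R$ be the secant line. The quadrics through $C\cup R$ form a pencil in $|{-\frac12K}|$. On the strict transform of a general member we have $C^2=-4$, $R^2=-1$ and $C\cdot R=2$. So $C+2R$ is nef there, and $-K\cdot(C+2R)=0$.

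\smallskip
(3) Let $C$ be the rational normal quartic through $\Gamma\setminus y$, and apply Lemma \ref{quartic}. Let $V\subset Q$ be the cones with vertex $y$ over $C_3$ and over the quadric. Let $D$ be a prime divisor on $X_\Gamma$, with multiplicity $\nu$ along $C$ and $\mu$ along $V$. We compare $D$ with three curves.

The conormal bundle of $C$ in $X_\Gamma$ is $\cO(2)^{3}$. So $2\nu\geq-D\cdot C$.

The strict transform of $V$ is $\F_3$ blown up in seven points. The curves in $|\sigma+5f|$ through these points form at least a pencil. By linear generality, a reducible member contains the rational normal quartic through $y$ and six of the points. This quartic misses the seventh point, since $y\notin C$. So only finitely many members are reducible, and a general member $\varrho$ is a section. On $X_\Gamma$ it misses the lines joining $y$ to the other points, so the projection to $X_{\Gamma/y}$ is smooth near $\varrho$. The conormal bundle of $V$ along $\varrho$ is therefore that of $C_3$ in $X_{\Gamma/y}$, namely $\cO(2)^2$. So $2\mu\geq-D\cdot\varrho$.

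A general plane in one ruling of $Q$ contains $y$, three points of $C$ and a line of $V$. No three of these four points are collinear. The conics $\gamma$ through them cover $Q$, and meet $V$ in one further point. So $D\cdot\gamma\geq3\nu+\mu$ if $D\ne Q$.

Set $\theta=2\gamma+3C+\varrho$. The three inequalities give $D\cdot\theta\geq0$ for $D\neq Q$, and $Q\cdot\theta=4+0-1>0$. So big divisors are positive on $\theta$, whereas $-K\cdot\theta=14-12-2=0$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec:class}

In this section $\Gamma$ is linearly general.

\subsection{The listed blow-ups are log Fano}
Case (a) follows from Theorem \ref{thmA}, after adding points if $k\le n$. Cases (b), (c) and (d) follow from Propositions \ref{rnc} and \ref{n+3}(2). The case $(2,9)$ follows from (c) and Lemma \ref{plane}. The cases $(3,8)$ and $(3,9)$ are Theorem \ref{three}.

In the case $(5,10)$, let $C$ be the curve and $q\in C$ the vertex. The cone containing $\Gamma$ is the cone over the projection of $C$. So the tenth point lies on $C$ or on a secant line through $q$. That line contains no third point of $\Gamma$, and Theorem \ref{five} applies.

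In the case $(4,9)$ with vertex $q$, the set $\Gamma^*\setminus q$ lies on a twisted cubic $C$. We may assume that $q\notin C$. If the secant line $R$ through $q$ contains another point of $\Gamma^*$, add a general point of $C$ to $\Gamma^*$. Otherwise add a point of $R\cap C$. The enlarged set is linearly general and has a vertex on $R\cap C$. So its dual is as in the case $(5,10)$, and $\Gamma$ is a projection of that dual.

In the case $(5,9)$, by (d) and Lemmas \ref{plane}(1) and \ref{minors}, we may replace $\Gamma^*$ by the singular point and eight smooth points of an integral cubic. Parametrize the cubic as $(g:tg:h)$, with $g,h$ coprime polynomials of degrees $2$ and $3$. Let $t_1,\dots,t_8$ be the parameters of the smooth points, and set $w=\prod(t-t_j)$. The singular point is $(0:0:1)$. By the residue theorem, the relations among the nine points have coefficients
$$\Res_{t_j}\frac{f\,dt}{gw}\quad(1\le j\le8),\qquad\sum_{g(t)=0}\Res_t\frac{hf\,dt}{gw},$$
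where $f$ ranges over the polynomials of degree at most $5$. The first eight functionals are multiples of the evaluations at the $t_j$. The last one vanishes on the multiples of $g$, and is not an evaluation, since $g$ and $h$ are coprime. So the Gale dual is as in Theorem \ref{five}.

\subsection{No other blow-up is log Fano}

\begin{Lemma}\label{comb}
Let $(n,k)=(2,10)$ or $(3,9)$, and suppose that $\Gamma\setminus x$ is special for all $x\in\Gamma$. Then eight of the points are rational, or $n=3$ and $\Gamma$ has a vertex.
\end{Lemma}

\begin{proof}
Suppose not. For each $x$ choose a curve $C_x$ showing that $\Gamma\setminus x$ is special. If $C_x$ is smooth, it contains exactly seven points, so it misses a set $I\ni x$ of $k-7$ points. If $C_x$ is singular at $y$, it misses exactly $x$. Indeed, if it contained $x$, then $y$ would be a vertex when $n=3$, and $\Gamma\setminus y$ would not be special when $n=2$.

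For $n=3$, fix a quadric through $\Gamma$. It is smooth along $\Gamma$ and contains all the $C_x$, and the singular $C_x$ are cut on it by quadrics. For two distinct curves, we obtain the following.
\begin{itemize}
\item[-] Two smooth curves share at most $n+2$ points, so their sets $I$ are disjoint.
\item[-] A smooth and a singular curve have intersection number $6$. This forces $y\in I$ and $x\notin I$.
\item[-] Two singular curves have intersection number $k-1$. So their vectors $e_y-e_x\in\mathbb Z^\Gamma$ have negative scalar product.
\end{itemize}
If all the curves are smooth, then $k-7$ divides $k$, which is false. If both kinds occur, there is only one curve of each kind, and together they miss at most four points, whereas every point is missed by some curve. If all are singular, the sum of the $k$ vectors has square at most $2k-k(k-1)<0$, which is absurd.
\end{proof}

Assume now that $X_\Gamma$ is log Fano and that \eqref{range} fails. We use Lemma \ref{minors} and Paragraph \ref{gale} freely.

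\smallskip
\emph{Step 1: $n=2$ or $k=n+4$.} Here $k\geq9$. Let $\Lambda\subset\P^2$ be $\Gamma$ or $\Gamma^*$, respectively. By Proposition \ref{neg}(1), $\Lambda$ does not contain nine smooth points of an integral cubic. Any nine points lie on a cubic, so every subset of nine points of $\Lambda$ is special. This settles $k=9$.

If $k=10$, eight points of $\Lambda$ lie on a conic, by Lemma \ref{comb}. Exactly eight is excluded by Lemma \ref{plane}(1) and Proposition \ref{neg}(1). So for any $k\geq10$, every ten points of $\Lambda$ include nine on a conic. Such a conic cannot miss two points of $\Lambda$, as one sees by taking them together with eight points on it. Hence (c) or (d) holds.

\smallskip
\emph{Step 2: $(n,k)=(3,8)$ or $(3,9)$.} The first case is Example \ref{ex}. In the second, all subsets of eight points are special. By Lemma \ref{comb}, $\Gamma$ has a vertex or has eight points on a twisted cubic. In the latter case, by Proposition \ref{neg}(2), the ninth point lies on the cubic or on a secant line through one of the eight. So $\Gamma$ has a vertex in any case.

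\smallskip
\emph{Step 3: $(n,k)=(4,9)$.} Suppose that $\Gamma$ has no vertex, so that no eight points of $\Gamma^*\subset\P^3$ are rational. All the sets $\Gamma/x$, and hence all the sets $\Gamma^*\setminus x$, are special. By Lemma \ref{comb}, $\Gamma^*$ has a vertex $y$. A twisted cubic through seven points of $\Gamma^*\setminus y$ would pass through $y$. So the special set $\Gamma^*\setminus y$ has a vertex $z$. Dually, $\Gamma\setminus y$ and $(\Gamma/y)\setminus z$ are rational. This contradicts Proposition \ref{neg}(3).

\smallskip
\emph{Step 4: $k=n+5\geq10$.} By Step 3, every nine points of $\Gamma^*\subset\P^3$ include eight on a twisted cubic. As in Step 1, one twisted cubic $C$ contains all points of $\Gamma^*$ but at most one. If it contains all of them, (b) holds.

Otherwise let $q$ be the remaining point. The projection from $q$ maps $C$ to an integral cubic, and sends at most one point $p$ of $\Gamma^*$ to the singular point. By Step 1 applied to $\Gamma\setminus q$, at most eight points go to smooth points. So $k=10$ and $p$ exists. Then $p$ is a vertex of $\Gamma^*$. Dually, $\Gamma\setminus p$ is rational and $q$ is a vertex of $\Gamma$. This is the case $(5,10)$.

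\smallskip
\emph{Step 5: $(n,k)=(3,10)$ or $(4,10)$.} We show that $\Gamma$ is rational. By Steps 2 and 3, each $\Gamma\setminus x$ has a vertex $v(x)$.

Suppose first that no eight points are rational. Since there are $45$ pairs and only ten points, we can choose $x\neq x'$ with $v(x)\ne x'$ and $v(x')\ne x$. Lemma \ref{two}, applied to $\Gamma\setminus\{x,x'\}$, gives $v(x)=v(x')=:y$. Applied to $\Gamma/y$, it shows that $y$ is a vertex of $\Gamma$. Let $z=v(y)$.
\begin{itemize}
\item[-] Let $n=4$. The set $\Gamma/z$ lies on a quadric cone with vertex $y$. So the twisted cubic through $(\Gamma\setminus y)/z$ passes through $y$. Then $z$ is a second vertex, and $\Gamma$ is rational, a contradiction.
\item[-] Let $n=3$. The curve showing that $\Gamma\setminus\{y,z\}$ is special lies on the two cones with vertices $y$ and $z$. If it is a twisted cubic, it passes through $y$, giving eight rational points. If it is an integral quartic, it has a second singular point at $z$. Both are impossible.
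\end{itemize}

So eight points lie on a rational normal curve $C$. Suppose that $p\in\Gamma\setminus C$. These eight points together with $p$ have a vertex $q$. By B\'ezout's theorem for $n=3$, and by Lemma \ref{quartic} for $n=4$, we have $q\neq p$. Hence $q\in C$, and $p$ lies on a secant line through $q$. In particular, all points of $\Gamma$ lie on secant lines of $C$.

The set $\Gamma\setminus q$ has at least seven points on $C$. By B\'ezout's theorem and Lemma \ref{quartic} again, its vertex $q'$ lies on $C$. So $p$ lies on a secant line through $q'$. Only one secant line passes through $p$. Therefore $p,q,q'$ are collinear, a contradiction.

\smallskip
\emph{Step 6: the remaining cases.} These have $n\geq3$, $k\geq n+6$ and $k>10$. By induction on $k$, starting from Step 5, all the sets $\Gamma\setminus x$ are rational if $n\le4$, and all the sets $\Gamma/x$ are rational if $n\geq5$. By Lemma \ref{two}, $\Gamma$ is rational. \qed

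\end{document}
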